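\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\db}{{\updownarrow}}

\begin{document}

\title{Fast multimers of arbitrary size in the one-dimensional extended Fermi-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider bound states of any number of atoms in the mass-imbalanced extended Fermi-Hubbard chain with a strong nearest-neighbor interaction $V$. Trimers are known to keep a finite speed as $|V|\to\infty$, and it has been suggested that no larger cluster does so. We prove this for clusters whose gap is of order $|V|$, and we show that it is false in general. Without on-site interaction, two trimers form a stable fast hexamer at every hopping ratio up to $0.12$. With a $V$-independent on-site interaction and a small hopping ratio, fast bound states exist for every atom number $N\geq3$. In a controlled limit we obtain the speed of a bound state of $m$ trimers in closed form, and it can be any fraction below $1/m$ of the trimer speed.
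\end{abstract}

\maketitle

\section{Introduction}

Binding usually makes particles on a lattice slow. A tightly bound pair has to break virtually in order to move, so its speed is inversely proportional to the interaction~\cite{Winkler}. The exceptions are clusters that can advance through configurations of equal interaction energy. We call a cluster \emph{fast} if its speed stays finite in the limit of infinite interaction.

Dhar, T\"orm\"a and Kinnunen found fast trimers in simulations of the two-component extended Fermi-Hubbard chain~\cite{DTK}. Their calculations involved at most three atoms. They suggested that larger clusters are slowed by costly virtual states, which would leave singlons (single atoms) and trimers as the only fast objects. The bands of the five-state trimer model were later computed for a modulated lattice~\cite{DK}, and the bosonic trimer had been treated earlier by Jin and Song~\cite{JinSong}. Larger resonant clusters are known in other settings, including bosons with tuned on-site and nearest-neighbor interactions~\cite{ZhangSong} and the triangular lattice~\cite{Li}. Fast three-body states also occur for lattice anyons~\cite{Tesfaye}. For spinless fermions, the constraint imposed by a large $V$ is known to fragment the Hilbert space~\cite{DeTomasi,Frey}.

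Here we determine for which atom numbers $N$ the model of Ref.~\cite{DTK} can have a fast bound state. The answer is every $N$ except two. With $t_\sigma$ the hopping amplitudes and $U$ the on-site interaction, we show the following.

(i) The trimer is the only \emph{deeply} bound fast cluster. All other bound states with a gap of order $|V|$ have speed $O(1/|V|)$. There is no fast dimer.

(ii) For $U=0$ and $0<t_\downarrow/t_\uparrow\le0.12$ there is a fast hexamer.

(iii) Let $N=3m+s$ with $m\ge1$ and $s\in\{0,1,2\}$. If $|U|\ge2(m+1)t_\uparrow$, there is a fast $N$-atom bound state for all sufficiently small $t_\downarrow/t_\uparrow>0$.

(iv) For $t_\uparrow\ll|U|\ll|V|$, the speed of a bound state of $m$ trimers is asymptotically $\sinh\kappa/\sinh m\kappa$ times the trimer speed. Here $\cosh\kappa=t_\uparrow^6/(4t_\downarrow^2U^4)>1$ is held fixed.

The new states are molecules of trimers and singlons, held together by the kinetic energy of the light atoms. Binding through hopping is a known idea~\cite{Vidal,Valiente,Morera}, and heavy-light clusters have been found to form self-bound chains in a mean-field treatment of the continuum~\cite{Givois}. What is new here is that such binding produces exact eigenstates of arbitrary size that remain mobile at infinite $V$. All results are derived analytically.

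Section~\ref{sec:model} introduces the model and its strong coupling limit. Section~\ref{sec:static} establishes the stability of the multimers, and Section~\ref{sec:dynamics} treats their propagation. Section~\ref{sec:exp} discusses the requirements for observing them, and Section~\ref{sec:conclusion} concludes.

\section{Model Hamiltonian}
\label{sec:model}

We take $N=N_\uparrow+N_\downarrow$ fermions on an infinite chain, with equal intra- and interspecies nearest-neighbor interactions as in Ref.~\cite{DTK}:
\begin{equation}
H=-\sum_{i,\sigma}t_\sigma(c^\dagger_{i,\sigma}c_{i+1,\sigma}+\mathrm{h.c.})+UD+VB .
\end{equation}
Here $D=\sum_in_{i,\uparrow}n_{i,\downarrow}$ counts doubly occupied sites, written $\db$, and $B=\sum_in_in_{i+1}$ counts bonds. We set $t_\uparrow=1$, $\tau=t_\downarrow$ and $u=-U$. In a basis state we put all $\uparrow$ operators first and order each species by position. Every hop then has matrix element $-t_\sigma$, with no fermionic sign.

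A configuration is specified by its \emph{shape}, meaning the configuration up to translation, and by the position of a reference atom. The reference is the rightmost $\downarrow$-atom, or the rightmost atom if $N_\downarrow=0$. At total momentum $K$ the Hamiltonian is a bounded operator $H(K)$ on the shapes, in which the hops of the reference atom carry phases $e^{\pm iK}$.

A \emph{bound state} is an isolated eigenvalue $E(K)$ of finite multiplicity. Its \emph{gap} is its distance from the essential spectrum of $H(K)$, which describes dissociated states, and its speed is $|dE/dK|$. We say that there is a \emph{fast} bound state if, at fixed $\tau$ and $U$, there are $\delta,v_0>0$ such that for all large $|V|$ some bound state has gap at least $\delta$ and speed at least $v_0$.

\subsection{Strong coupling limit}

The configurations with given $(N_\uparrow,N_\downarrow,B)$ form a \emph{shell}. The norm of $H-VB$ is at most $W=2N\max(1,\tau)+N|U|$, so for large $|V|$ the spectrum lies in the disjoint intervals $[VB-W,VB+W]$. By analytic perturbation theory~\cite{Kato}, the part of $H(K)$ in one interval is unitarily equivalent to the following operator on the shell:
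\begin{equation}
VB-h(K)+R(K),\qquad h=A_\uparrow+\tau A_\downarrow+uD .
\label{eq:shell}
\end{equation}
Both $R$ and $\partial_KR$ are $O(1/|V|)$ in norm. The matrix $A_\sigma$ has entry one for every \emph{resonant} hop of a $\sigma$-atom, that is, every hop that conserves $B$.

Suppose that $h(K)$ has a discrete eigenvalue $\lambda(K)$ that is continuous and not constant on some interval. Discrete eigenvalues form analytic branches, so we can choose $K$ away from crossings with $\lambda'(K)\ne0$. Equation~\eqref{eq:shell} and the Hellmann-Feynman theorem then give a bound state of $H(K)$ with
\begin{equation}
dE/dK=-\lambda'(K)+O(1/|V|)
\label{eq:velocity}
\end{equation}
and with a gap that tends to a positive limit. This state is fast, for either sign of $V$.

Multiplying each configuration by $(-1)^{\sum_iin_i}$ maps $h$ at $u$ to $-h$ at $-u$, and shifts $K$ by $N\pi$. We may therefore assume $u\ge0$, so that $h$ has nonnegative entries. For such a symmetric matrix and any positive weights $w$, the Schur test gives
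\begin{equation}
\sup\operatorname{spec}h\le\sup_c\,(hw)(c)/w(c),
\label{eq:schur}
\end{equation}
where $c$ runs over configurations. For $w=1$ the bound is the largest row sum.

\subsection{Resonant hops}

Let an atom hop between sites $i$ and $i+1$. Let $a,b,c,d$ be the numbers of \emph{other} atoms on the sites $i-1,\dots,i+2$. The hop is resonant exactly when $a+c=b+d$. In terms of total occupations, the complete list of resonant hops is
\begin{equation}
\begin{aligned}
a10a&\leftrightarrow a01a, & a21a&\leftrightarrow a12a,\\
1200&\leftrightarrow1110, & 0021&\leftrightarrow0111,\\
2201&\leftrightarrow2111, & 1022&\leftrightarrow1112,
\end{aligned}
\label{eq:rules}
\end{equation}
with $a=0,1,2$. A hop onto an occupied site also requires opposite spins.

A \emph{class} is a connected component of a shell under these hops. A \emph{block} is a maximal run of occupied sites. A \emph{gas configuration} is one whose blocks are all $\db\dn$, $\dn\db$ or $\dn$. An isolated trimer advances by one site through the cycle found in Ref.~\cite{DTK},
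\begin{equation}
\db\dn0\to\dn\db0\to\dn\up\dn\to0\db\dn .
\label{eq:cycle}
\end{equation}

\section{Static multimers: energy and stability}
\label{sec:static}

We look for eigenvalues of $h(K)$ above its essential spectrum. By Eq.~\eqref{eq:shell} they correspond to energies below all dissociated states of the same shell.

\subsection{Dissociation threshold}

Let $\Lambda(\alpha)$ be the top of the spectrum of $h$ in the shell $\alpha=(N_\uparrow,N_\downarrow,B)$. The essential spectrum of $h(K)$ in this shell lies at or below
\begin{equation}
\Theta=\max_{\alpha_1+\alpha_2=\alpha}\,[\Lambda(\alpha_1)+\Lambda(\alpha_2)],
\label{eq:threshold}
\end{equation}
where both fragments contain atoms.

This is the usual cluster threshold, and it follows from the standard localization argument~\cite{Cycon}. Let $g_j$ be the number of empty sites between the $j$th and $(j+1)$th atoms, and put $\chi_j=g_j/|g|$, so that $\sum_j\chi_j^2=1$. One hop changes $\chi_j$ by $O(1/|g|)$. For a unit vector $f$ supported on $|g|\ge L$ we therefore have
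\[
\langle f,hf\rangle=\sum_j\langle\chi_jf,h\chi_jf\rangle+O(1/L).
\]
Where $\chi_j\neq0$ the two fragments do not touch. There $h$ is a restriction of the sum of their separate Hamiltonians and is at most $\Theta$. Only finitely many shapes have $|g|<L$, which proves the claim.

\subsection{Hexamer energy}
\label{sec:hexamer}

We first need the top $\lambda_T$ of the trimer shell $(1,2,2)$. Give amplitude $1$ to $\db\dn$ and $\dn\db$, amplitude $1/\lambda_T$ to $\up\dn\dn$ and $\dn\dn\up$, and amplitude $2\tau/\lambda_T$ to $\dn\up\dn$. This is a positive eigenvector at $K=0$, and hence the top one, when
\begin{equation}
\lambda_T=u+1+(1+2\tau^2)/\lambda_T .
\label{eq:trimer}
\end{equation}

Now let $u=0$ and $\tau\le0.12$, and consider the shell $(2,4,4)$. Fragments of one, two, three and four atoms have at most $0$, $1$, $2$ and $4$ bonds, respectively. The possible splittings are therefore those in Table~\ref{tab}.

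\begin{table}[b]
\caption{Dissociation channels of the shell $(2,4,4)$ at $U=0$, with upper bounds on $\Lambda(\alpha_1)+\Lambda(\alpha_2)$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcl}
Fragments & Bonds & Bound\\ \hline
$\up\dn\dn$ and $\up\dn\dn$ & $2+2$ & $2\lambda_T$\\
$\up\up\dn$ and $\dn\dn\dn$ & $2+2$ & $2+0$\\
two and four atoms & $1+3$ & $0+2$\\
two and four atoms & $0+4$ & $(2+2\tau)+0$\\
$\up$ and five atoms & $0+4$ & $2+(1+\tau)$\\
$\dn$ and five atoms & $0+4$ & $2\tau+(2+2\tau)$
\end{tabular}
\end{ruledtabular}
\end{table}

Apart from the first line, the bounds are row sums read off from Eq.~\eqref{eq:rules}. In the second line they are $2$ for $\up\dn\up$, $1+2\tau$ for $\db\up$ and $\tau$ for $\up\up\dn$, while $\dn\dn\dn$ has no hop. The dimer $11$ has no hop either. Four atoms with three bonds form $1111$, $211$ or $112$, each with at most two hops. Four atoms with four bonds form $22$ or $121$, which have no hop and contain an $\uparrow$-atom.

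Five atoms with four bonds form, up to reflection, $11111$, $2111$, $212$, or a singlon together with $22$ or $121$. With one $\uparrow$-atom the largest row sum is $1+\tau$, attained by $\db\dn\dn\dn$. With two $\uparrow$-atoms it is $2+2\tau$, attained by $\db\dn\db$ and $\db\dn\up\dn$.

The last five lines of the table are at most $3.12$, which is less than $1+\sqrt5$. Equation~\eqref{eq:trimer} thus gives
\begin{equation}
\Theta=2\lambda_T=1+\sqrt{5+8\tau^2}<3.2617 .
\label{eq:theta6}
\end{equation}

To exceed this threshold, hold the $\downarrow$-atoms at the sites $0,1,4,5$. Each of the eight sites $-1,\dots,6$ then has exactly one $\downarrow$ neighbor. The two $\uparrow$-atoms can move over all eight sites with $B=4$, provided they are not adjacent. Shifting the right one by one site to the left maps them to two free fermions on seven sites. The top state of that problem gives, at every $K$,
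\begin{equation}
\langle h(K)\rangle=2\cos\frac\pi8+2\cos\frac\pi4>3.2619>\Theta .
\label{eq:trial6}
\end{equation}
The hexamer is therefore bound throughout the Brillouin zone. The trial state has fixed $\downarrow$ positions and lies in the class of the gas configuration $\db\dn00\db\dn$. We use this in Section~\ref{sec:move}.

\subsection{Multimers of any size}
\label{sec:any}

Consider the shell $(m,2m+s,2m)$ with $m\ge1$, $s\in\{0,1,2\}$ and $N=3m+s\ge4$. Let $u\ge2(m+1)$. We show that there is a bound state at every $K$ when $\tau$ is small.

We start from $\tau=0$, where the $\downarrow$-atoms are static and $h_0=A_\uparrow+uD$ splits into components connected by $\uparrow$ hops. A \emph{pattern} $\eta$ is an arrangement of the $\downarrow$-atoms into $m$ adjacent pairs and $s$ singles, separated from one another. A \emph{spacing} is the number of sites between two consecutive groups. All gas configurations with pattern $\eta$ belong to one component $\mathcal G(\eta)$, whose top eigenvalue we call $\lambda(\eta)$. For a single pair it is the solution $\lambda_0>u+1$ of Eq.~\eqref{eq:trimer} at $\tau=0$.

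\emph{Components without a gas configuration.} Let $q$ be the number of resonant hops that take an $\uparrow$-atom from one $\downarrow$-atom to another. Each such hop crosses its own link $\db\dn$ or $\dn\db$, which contributes two bonds. Hence $q\le m$.

If $q=m$, these links account for all the bonds. The first link of a block has an empty site on its left, so by Eq.~\eqref{eq:rules} it also has an empty site on its right. There are then $m$ blocks $\db\dn$ or $\dn\db$, and the configuration is a gas configuration. All other configurations have $q\le m-1$.

Apply Eq.~\eqref{eq:schur} with $w=\theta^{m-D}$ and $\theta=2/u$. The $m-D$ $\uparrow$-atoms that are alone on their sites contribute at most $2(m-D)/\theta=u(m-D)$. The other $\uparrow$-atoms contribute at most $q+(2m-q)\theta$. Adding $uD$, we find that every component without a gas configuration satisfies
\begin{equation}
h_0\le um+m-1+(m+1)\theta\le m(u+1)<m\lambda_0 .
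\label{eq:nongas}
\end{equation}

\emph{Range of the light atoms.} Let $x$ be the last $\downarrow$ site of a pattern. Within $\mathcal G(\eta)$ no $\uparrow$-atom gets beyond $x+1$, because the first hop to do so would be $a100\to a010$ with $a\ge1$. If the last group is a single, no $\uparrow$-atom gets beyond $x-1$, because $a110\to a020$ is never resonant. The same statements hold on the left. In particular, $\mathcal G(\eta)$ is finite.

If $\eta$ has a spacing of four or more, two empty sites always remain between its left and right parts $\eta_1$ and $\eta_2$. The component is then the product $\mathcal G(\eta_1)\times\mathcal G(\eta_2)$, and $\lambda(\eta)=\lambda(\eta_1)+\lambda(\eta_2)$. We call such a pattern \emph{split}. Up to translation there are finitely many unsplit patterns, and so $\lambda(\eta)$ takes finitely many values. Its maximum $\lambda_*$ is at least $m\lambda_0$, the value for well separated groups.

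\emph{Split patterns are not optimal.} One of the two parts of a split pattern has a pair at one of its ends. Indeed, if a part contains a pair but has singles at both ends, then $s\le2$ forces the other part to consist of pairs. After reflecting and exchanging the parts, we may assume that $\eta_2$ begins with a pair.

Join $\eta_2$ to the right of $\eta_1$, with spacing three if $\eta_1$ ends in a pair and spacing two if it ends in a single. By the range bounds, one site between the parts stays empty in all product configurations. All hops of $\mathcal G(\eta_1)\times\mathcal G(\eta_2)$ therefore remain resonant. In each case there is also a new resonant hop,
\begin{equation}
\begin{aligned}
\dn\dn\up0\up\dn\dn&\to\dn\dn0\up\up\dn\dn,\\
\dn0\up\dn\dn&\to\dn\up0\dn\dn .
\end{aligned}
\label{eq:glue}
\end{equation}
The new component is connected and strictly contains the product. By the Perron-Frobenius theorem its top eigenvalue is strictly larger than $\lambda(\eta_1)+\lambda(\eta_2)$.

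Thus $\lambda_*$ is attained only by unsplit patterns. Their components span a finite-dimensional space of shapes and do not affect the essential spectrum. Together with Eq.~\eqref{eq:nongas}, this shows that the essential spectrum of $h_0(K)$ lies at or below $\lambda_*-\gamma$ for some $\gamma>0$.

Restoring $\tau$ raises the essential spectrum by at most $2N_\downarrow\tau$. It leaves the expectation value of the optimal state equal to $\lambda_*$, since that state has fixed $\downarrow$ positions. For $\tau<\gamma/(2N_\downarrow)$ there is consequently a bound state at every $K$.

\section{Multimer dynamics}
\label{sec:dynamics}

\subsection{Deeply bound clusters}

Call a bound state \emph{deep} if its gap exceeds $2W$. For large $|V|$ this includes every state with a gap of order $|V|$. We show that for $N\ne1,3$ all deep states have speed at most $C/|V|$, where $C$ depends only on $N$, $\tau$ and $U$.

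Consider the rightmost occupied site. By Eq.~\eqref{eq:rules} it advances only through $0100\to0010$ or $1200\to1110$. In both cases the new last site holds one atom. While this site remains the last one, it can gain a second atom only through $0210\to0120$. Between two successive advances the configuration must therefore end in $01$ or $021$. That singlon or trimer can then travel to infinity, leaving the other atoms behind. Hence, if the right edge takes three different positions within a class and $N\neq1,3$, the shell has infinitely many shapes.

A shell with infinitely many shapes contributes essential spectrum to $[VB-W,VB+W]$, so it holds no deep state. Deep states thus belong to shells with finitely many shapes, and in each of their classes the right edge takes at most two positions.

Such a class cannot contain two translates of one configuration, since it would then be invariant under that translation. Choose one class from each family of translates, and let $F$ be the position of the reference atom in it. Then $F$ is a function on the finite set of shapes, and $h(K)=e^{-iKF}h(0)e^{iKF}$. The commutator $[F,h-R]$ has zero mean in an eigenstate of Eq.~\eqref{eq:shell}, so
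\begin{equation}
\frac{dE}{dK}=\langle i[F,R]+\partial_KR\rangle=O(1/|V|).
\end{equation}
For $N=3$ the only shell with finitely many shapes is the trimer shell $B=2$.

For $N=2$ this argument covers the shell $B=1$. In the shell $B=0$, $h(K)$ consists of a decoupled, $K$-independent doublon and of uniform hopping on the half-lines of relative distance at least two. The half-lines have only essential spectrum. A state with gap at least $\delta$ therefore has amplitude $O(1/|V|)$ on them, and its speed is $O(1/|V|)$. This completes the proof of (i).

\subsection{Weakly bound multimers}
\label{sec:move}

The states of Section~\ref{sec:static} escape this argument, because their gaps do not grow with $V$. We now show that they are fast whenever $\tau>0$.

Let $\mathcal C$ be the class that supports the trial state. It contains a gas configuration. We can move each block of that configuration one site to the right, starting from the rightmost block and using Eq.~\eqref{eq:cycle} for the trimers. Hence $\mathcal C$ is invariant under translation by one site, and its shapes span an invariant subspace of $h(K)$. Let $\lambda(K)$ be the top of the spectrum in this subspace. By Section~\ref{sec:static} it is a discrete eigenvalue at every $K$, with a normalized eigenvector $f$. Since $h(0)$ has nonnegative entries,
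\begin{equation}
\lambda(K)=\langle f,h(K)f\rangle\le\langle|f|,h(0)|f|\rangle\le\lambda(0).
\end{equation}

Suppose that both inequalities are equalities. The second makes $|f|$ an eigenvector of $h(0)$, and by connectedness it vanishes nowhere. The first then forces the Bloch wave function to have the same phase at the two ends of every resonant hop. Its phase is thus constant on $\mathcal C$. A translation by one site changes that phase by $K$, so $K=0$ modulo $2\pi$.

We conclude that $\lambda(K)<\lambda(0)$ for $0<K<2\pi$. The band is not flat, and Eq.~\eqref{eq:velocity} proves (ii) and (iii). The same argument applies to $N=3$, where the shell has finitely many shapes.

\subsection{Multimer propagation speed}
\label{sec:speed}

The speed can be computed when $u$ is large. Fix $m\ge1$ and $\kappa>0$, and let
\begin{equation}
\tau^2=\frac1{4u^4\cosh\kappa}.
\label{eq:scaling}
\end{equation}
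We show that for large $u$ the shell $(m,2m,2m)$ has a nondegenerate band, bound at every $K$, with
\begin{equation}
\lim_{|V|\to\infty}\frac{dE}{dK}=\frac{\tau^2}{u}\left[\frac{\sinh\kappa}{\sinh m\kappa}\sin K+O(1/u)\right].
\label{eq:speed}
\end{equation}
The case $m=1$ is the trimer, so this is statement (iv). Error terms below may depend on $m$ and $\kappa$. In this subsection we find the interaction between static trimers, and in the next we let them move.

On configurations with $D=m$, the $\uparrow$ hops that preserve $D$ act as follows. On the $2^m$ gas configurations of a pattern they have eigenvalues $m,m-2,\dots$, and the top eigenvector is the uniform superposition $\Omega^0_\eta$. On all other configurations their norm is at most $m-1$, by the bound on $q$. For large $u$, the top eigenvector of $\mathcal G(\eta)$ is therefore $\Omega_\eta=\Omega^0_\eta+O(1/u)$, with $\lambda(\eta)=m(u+1)+O(1/u)$. The rest of the spectrum of $h_0$ is lower by at least $1-O(1/u)$. These estimates are uniform in $\eta$.

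We need one resolvent estimate. Let $P$ be a projection with $(m-D)P=O(1/u)$, let $Q=1-P$, and let $z=um+O(1)$ be such that $G=Q(z-QhQ)^{-1}Q$ is $O(1)$. Then $(z-h)P=O(1)$. For a unit vector $\chi$ with $D=m-j$, $j\ge1$, the identity $Q\chi=G(z-h)Q\chi$ becomes $Q\chi=ju\,G\chi+G\,O(1)\chi$. It follows that
\begin{equation}
G\chi=O(1/u),\quad
\langle\chi',G\chi\rangle=\frac{\langle\chi',Q\chi\rangle}{ju}+O(u^{-2})
\label{eq:resolvent}
\end{equation}
for every unit vector $\chi'$ supported on $D<m$. The same holds for $h_0$.

Take a normalized trial state $\psi=\Omega_\eta^0+O(1/u)$ on $\mathcal G(\eta)$, a reference value $\epsilon$, and the residual $r=(h_0-\epsilon)\psi$. With $P=|\psi\rangle\langle\psi|$ and $z=\lambda(\eta)$, the spectral separation above gives $G=O(1)$. Eliminating the range of $Q$ yields the exact relation
\begin{equation}
\lambda(\eta)=\epsilon+\langle\psi,r\rangle+\langle r,Gr\rangle .
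\label{eq:feshbach}
\end{equation}
Write $\rho=1/\lambda_0$ and $\mu=m\lambda_0=m(u+1+\rho)$. Let $\nu_g$ be the number of spacings equal to $g$, and call the two sites bordering a pair its \emph{flanks}. There are three cases.

\emph{Some spacing equals one.} Take $\psi=\Omega^0_\eta$ and $\epsilon=m(u+1)$. An $\uparrow$-atom can step onto every flank except those in a spacing of one. The residual thus has $D=m-1$ and $\|r\|^2=m-\nu_1$. Equations~\eqref{eq:resolvent} and~\eqref{eq:feshbach} give
\begin{equation}
\lambda(\eta)=\mu-\nu_1/u+O(u^{-2}).
\label{eq:g1}
\end{equation}

\emph{The smallest spacing is two.} Let $n$ be the sum over $j$ of the distance of the $j$th $\uparrow$-atom from the $j$th pair. Take $\epsilon=\mu$, with $\psi=\rho^n$ for $n\le2$ and $\psi=0$ otherwise. Before normalization $\|\psi\|^2=2^m[1+O(\rho^2)]$, and the residual is as follows.

For $n=0$ it vanishes. For $n=1$ it vanishes unless the displaced atom is in a spacing of two. In that case consider the $\uparrow$-atom of the neighboring pair. If that atom is on its far site, the displaced atom has the additional hop $1101\to1011$, and $r=\rho^2$. If it is on its near site, it cannot step onto its own flank, and $r=-\rho^2$. The two situations are equally numerous and cancel in $\langle\psi,r\rangle$.

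For $n=2$ with two atoms on flanks, $r=-(m-2)\rho^3$. The two atoms cannot face each other across a spacing of two, as this would change $B$. For $n=2$ with one atom displaced by two sites, conservation of $B$ requires a spacing of two with the neighboring $\uparrow$-atom on its far site. That neighbor cannot hop within its pair, so $r=-\rho^2+O(\rho^3)$. There are $2^{m-1}\nu_2$ such configurations.

For $n=3$ we have $r=O(\rho^2)$, supported on $D<m$, and for $n>3$ we have $r=0$. The whole residual is thus $O(\rho^2)$ and supported on $D<m$, so $\langle r,Gr\rangle=O(u^{-5})$. We obtain
\begin{equation}
\lambda(\eta)=\mu-\frac{\nu_2}{2u^4}+O(u^{-5}).
\label{eq:g2}
\end{equation}

\emph{All spacings are at least three.} Take $\epsilon=\mu$, and let $\psi$ be the product of the one-trimer states $(\rho,1,1,\rho)/\sqrt{2+2\rho^2}$. The residual vanishes on the support of $\psi$. The only hops that leave the support are the first hop in Eq.~\eqref{eq:glue} and its mirror image, at each spacing of three. Up to a vector of norm $O(\rho^3)$, the residual has $D=m-2$ and squared norm $\nu_3\rho^4/2$. Therefore
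\begin{equation}
\lambda(\eta)=\mu+\frac{\nu_3}{4u^5}+O(u^{-6}).
\label{eq:g3}
\end{equation}

At large $u$, trimers thus repel at spacings one and two, and attract at spacing three.

\subsection{Model for multimer propagation}

Let $P$ now project onto all the states $\Omega_\eta$. A $\downarrow$ hop breaks a pair, so $PA_\downarrow P=0$. For $z=\mu+O(u^{-5})$, eliminating the range of $Q$ reduces $h$ exactly to
\begin{equation}
\operatorname{diag}\lambda(\eta)+\tau^2PA_\downarrow GA_\downarrow P .
\label{eq:reduced}
\end{equation}

If $\eta$ has no spacing of one, $A_\downarrow\Omega^0_\eta$ has $D=m-1$. It is a sum of terms in which one trimer is replaced by $\dn\up\dn$, centered on either site of its pair, with amplitude $1/\sqrt2$. Each such term is shared by the two patterns that differ by a unit shift of that pair. By Eq.~\eqref{eq:resolvent}, between patterns with no spacing of one the second term of Eq.~\eqref{eq:reduced} consists of a constant $2mJ$ and a trimer hopping
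\begin{equation}
J=\frac{\tau^2}{2u},
\end{equation}
with an error $O(\tau^2/u^2)=O(u^{-6})$.

The same estimate shows that this second term is $O(u^{-5})$ when at least one of the two patterns has no spacing of one. Otherwise it is $O(u^{-4})$. By Eqs.~\eqref{eq:g1} and~\eqref{eq:g2}, the patterns with a spacing below three then have resolvent $O(u^4)$. Their coupling to the remaining patterns is $O(u^{-5})$, so eliminating them costs another $O(u^{-6})$.

The attraction in Eq.~\eqref{eq:g3} equals $2J\cosh\kappa$ per spacing, by Eq.~\eqref{eq:scaling}. We are left with
\begin{equation}
\mu+2mJ+J\,[X(K)+O(1/u)],
\label{eq:effective}
\end{equation}
where
\begin{equation}
\begin{split}
X(K)={}&\sum_{j=1}^m(S_{j-1}^\dagger S_j+\mathrm{h.c.})\\
&+2\cosh\kappa\sum_{j=1}^{m-1}(1-S_j^\dagger S_j).
\end{split}
\end{equation}
Here the $j$th spacing is $3+y_j$ with $y_j\ge0$. The operator $S_j$ lowers $y_j$ by one and annihilates $y_j=0$, and we set $S_0=1$ and $S_m=e^{iK}$.

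This is the $m$-magnon sector of the ferromagnetic XXZ chain with anisotropy $\cosh\kappa$. Its bound states and their dispersion are well known~\cite{NSS,FS}, and the recurrence used below appears, for example, in Ref.~\cite{Strings}. We include a short derivation, because we need the eigenvalue to be simple and isolated at every $K$.

The solution of $\zeta_{j-1}+\zeta_{j+1}=2\zeta_j\cosh\kappa$ with $\zeta_0=1$ and $\zeta_m=e^{iK}$ is
\[
\zeta_j=\frac{\sinh(m-j)\kappa+e^{iK}\sinh j\kappa}{\sinh m\kappa},
\]
and $|\zeta_j|<1$ for $0<j<m$. Let $M$ be the $(m-1)\times(m-1)$ tridiagonal matrix with $2\cosh\kappa$ on the diagonal and $-1$ next to it. Completing the square gives
\begin{align}
X(K)&=\xi(K)-\sum_{i,j}M_{ij}(S_i-\zeta_i)^\dagger(S_j-\zeta_j),\nonumber\\
\xi(K)&=2(m-1)\cosh\kappa\nonumber\\
&\quad+2\,\frac{\sinh(m-1)\kappa+\sinh\kappa\cos K}{\sinh m\kappa}.
\end{align}

We have $M\ge2(\cosh\kappa-1)>0$. On functions of $y_j$, the operator $(S_j-\zeta_j)^\dagger(S_j-\zeta_j)$ annihilates only multiples of $\zeta_j^{y_j}$. The rest of its spectrum is at least $(1-|\zeta_j|)^2$, because $S_j^\dagger$ is an isometry. Hence $\xi(K)$ is a simple isolated eigenvalue, and it persists under the error term in Eq.~\eqref{eq:effective}.

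Finally, $K$ enters $h$ only through the bounded term $\tau A_\downarrow(K)$. All the error terms are therefore analytic, and obey the same bounds, for $K$ in a fixed complex neighborhood of the real axis and for complex $z=\mu+O(u^{-5})$. By Cauchy's estimate the expansion of the eigenvalue may be differentiated in $K$. With Eq.~\eqref{eq:velocity}, this proves Eq.~\eqref{eq:speed}.

For $m\ge2$ the factor $\sinh\kappa/\sinh m\kappa$ takes every value between $0$ and $1/m$. A hexamer can thus travel at nearly half the speed of a trimer.

\section{Experimental considerations}
\label{sec:exp}

\subsection{Energy scales}

The fast multimers are not ground states. Like repulsively bound pairs~\cite{Winkler}, they are stable in a closed system because no dissociated state has the same energy and momentum.

Their gaps can be small. For the hexamer at $U=0$, Eqs.~\eqref{eq:theta6} and~\eqref{eq:trial6} guarantee about $0.026\,t_\uparrow$ at small hopping ratio. In the regime of Eq.~\eqref{eq:speed}, the gaps and the speeds of both trimers and multimers are of order $t_\uparrow^6/|U|^5$. Our derivations require corrections of order $t_\uparrow^2/|V|$, and any longer-range tail of the interaction, to be small on these scales. This is demanding for dipolar atoms. We have not optimized the required sizes of $|V|$ and of the mass imbalance, which depend on $N$.

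\subsection{Detecting multimers}

Reference~\cite{DTK} proposed identifying trimers by their high speed. Result (i) supports this against deeply bound clusters of any size. At large mass imbalance, however, the fast component can also contain molecules of trimers. Site-resolved imaging could tell them apart through the $\downarrow$-$\downarrow$ density correlator. Independent trimers drift apart, whereas the trimers of a molecule stay at a finite distance while their center of mass spreads.

\section{Conclusion}
\label{sec:conclusion}

We have determined which atom numbers admit fast bound states in the extended Fermi-Hubbard chain at strong nearest-neighbor interaction. Among clusters bound on the scale of $V$, the trimer is the only fast one. The kinetic energy of the light atoms nevertheless binds trimers and singlons into fast molecules of every size. These include a hexamer without any on-site interaction, and chains of $m$ trimers whose speed is given by Eq.~\eqref{eq:speed}.

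Our existence proofs need a large mass imbalance. It remains open whether the hexamer survives at the hopping ratios $0.3$ to $0.7$ used in the expansion plots of Ref.~\cite{DTK}, and whether other fast multimers exist at $U=0$.

\end{document}
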